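# Four reflex corners suffice: a short proof for ortho-polygon visibility representations of 3-connected 1-plane graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liotta, Montecchiani and Tappini proved that every 3-connected 1-plane graph has an ortho-polygon visibility representation with at most five reflex corners per vertex, computable in $\tilde O(n^{10/7})$ time, and that four are sometimes necessary. We give a short proof of a stronger statement: four always suffice, and the representation can be computed in linear time. We distribute the corners in thirds by an explicit local rule, and then round.

## 1. Introduction

A *1-plane graph* is a simple graph drawn in the plane so that every edge is crossed at most once. As usual (see [3]), edges with a common endpoint do not cross. So each crossing is joined by four uncrossed *half-edges* to four distinct vertices, its *ends*. The *faces* of a drawing are the components of its complement.

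An *ortho-polygon visibility representation* (OPVR) maps the vertices to pairwise disjoint orthogonal polygons and the edges to horizontal or vertical segments. Each segment joins the polygons of its endpoints, does not end at a corner, and meets no polygon elsewhere. The embedding, including the crossings and the outer face, must be preserved. As in [3, 5], non-adjacent vertices may see each other. The *vertex complexity* of an OPVR is the largest number of reflex corners of one of its polygons.

### Previous results

Biedl, Liotta and Montecchiani [2] characterized the 1-plane graphs representable by rectangles: they are those with no so-called B-, T- or W-configuration. Di Giacomo et al. [3] showed that 3-connected 1-plane graphs can be drawn with vertex complexity 12 in linear time, and sometimes need vertex complexity 2.

The best result I know of is the main theorem of Liotta, Montecchiani and Tappini [5]. It states that vertex complexity 5 can be achieved in $\tilde O(n^{10/7})$ time on an $O(n)\times O(n)$ grid, and that infinitely many graphs need vertex complexity 4. They ask whether the gap can be closed and whether the running time can be improved.

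### What is new

The following theorem implies theirs and answers both questions.

> **Theorem.**
> **(a)** Every 3-connected 1-plane graph $G$ with $n$ vertices has an OPVR of vertex complexity at most four on an integer grid of size $O(n)\times O(n)$. It can be computed in $O(n)$ time.
>
> **(b)** There are infinitely many 3-connected 1-plane graphs all of whose OPVRs have vertex complexity at least four.

The upper bound in [5] analyses how forbidden configurations overlap, and matches them to vertices by Hall's theorem and an induction on nested configurations. It then adapts the algorithm of [2] to get vertex complexity ten, and slides parts of the drawing to reach five. Its running time comes from an interior-point algorithm for minimum-cost flow.

Our proof uses none of these steps. Its new ingredient is the local rule in Lemma 3. The other three lemmas are routine, and we prove them in full. Part (b) is due to [5]. We prove it by their counting argument, on a variant of their graphs whose 3-connectivity is immediate.

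### Tools

We use three textbook facts, all about graphs without crossings.

**Fact A** (see [6]). A simple plane graph with $n\ge3$ vertices can be extended to a simple triangulation by adding edges, in $O(n)$ time.

**Fact B** (Schnyder [7]). Let $r_0r_1r_2$ be a face of a simple triangulation. In linear time, the edges can be oriented so that $r_i$ has outdegree $i$ and every other vertex has outdegree 3.

To obtain this form, take a Schnyder wood with outer face $r_0r_1r_2$ and direct each outer edge towards the smaller index. By Facts A and B, every simple plane graph can be oriented in linear time with all outdegrees at most 3.

**Fact C** (Tamassia [8]; see [4, Chapter 5]). Let $K$ be a connected simple plane graph with $N$ vertices, in which every angle is assigned $90^\circ$, $180^\circ$ or $270^\circ$. Suppose that the angles at each vertex sum to $360^\circ$, and that

$$\#\{90^\circ\text{ angles}\}-\#\{270^\circ\text{ angles}\}\tag{1}$$

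equals $4$ in each inner face and $-4$ in the outer face. Then $K$ has a planar drawing with this embedding and these angles, in which every edge is a horizontal or vertical segment. One on an $O(N)\times O(N)$ integer grid can be computed in $O(N)$ time.

## 2. Completing the drawing

A *kite* is a quadrilateral region with four uncrossed sides that contains its two crossing diagonals and nothing else. Enclosing crossings in kites is a standard step (see [1, 2]), and it is the only place where part (a) uses 3-connectivity. In this section we work on the sphere.

**Lemma 1.** *In $O(n)$ time, one can add uncrossed edges to $G$, possibly parallel to crossed edges, to obtain a drawing $G^+$ with the following properties.*

1. *Every crossing lies in a kite.*
2. *The edges of $G^+$ split into a simple triangulation $T$ on all $n$ vertices and a simple plane graph $D$ consisting of one diagonal from each kite.*

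*Proof.* Consider each pair of consecutive half-edges $xu,xv$ at each crossing $x$. If no uncrossed edge joins $u$ and $v$ yet, draw one alongside the path $uxv$. Duplicates can be detected by bucket sorting, so this takes linear time. The uncrossed edges now form a simple plane graph $H$.

We claim that the closed curve $C$ formed by $uxv$ and the edge $uv$ of $H$ bounds a face. The other two half-edges at $x$, with their ends, lie on one side of $C$. Let $U$ be the other side.

- Every edge meeting $C$ is incident with $u$ or $v$. Since $G-\{u,v\}$ is connected, $U$ contains no vertex.
- A crossing in $U$ would have its four distinct ends in $\{u,v\}$. So $U$ contains no crossing, and hence no half-edge.
- An uncrossed edge in $U$ would be a second edge $uv$ of $H$.

This proves the claim. The four triangular faces at $x$ therefore form a kite, which is a face of $H$.

Extend $H$ to a simple triangulation $T$ by Fact A. Each kite receives exactly one diagonal, which we identify with the corresponding edge of $G$. Let $D$ consist of the other diagonals. They are pairwise non-crossing edges of $G$, so $D$ is simple and plane. Put $G^+=T\cup D$. ∎

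Every face of $G^+$ is a triangle. Call it *large* if it has three vertices, and *small* if it has two vertices and a crossing. Choose a face $f_0$ of $G^+$ inside the outer face of $G$, and make it the outer face of $G^+$. It suffices to draw $G^+$, since deleting the added edges then gives an OPVR of $G$.

## 3. The upper bound

An *angle* of $G^+$ is an incidence between a vertex and a face; crossings do not count as vertices. We put an integer label on every angle. The *cost* of a vertex is the sum of the absolute values of its negative labels. For $k\in\{1,3\}$, the labels form a *$k$-labelling* if:

- **(V)** the labels at every vertex sum to $4k$;
- **(F)** the labels in a large face sum to $2k$ and those in a small face sum to $k$, except that the sum in $f_0$ is greater by $8k$;
- **(R)** every vertex has cost at most $4k$.

In a 1-labelling, positive labels count convex corners and negative labels count reflex corners. A 3-labelling counts thirds of corners.

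### 3.1 A 1-labelling gives a drawing

The expansion of vertices into cycles used here comes from [3].

**Lemma 2.** *From a 1-labelling, one can compute in $O(n)$ time an OPVR of $G^+$ of vertex complexity at most four on an $O(n)\times O(n)$ integer grid.*

*Proof.* Replace each vertex by a small circle with empty interior, at which its edges end. Form a plane graph $K$ with the following nodes and angles.

- Each crossing is a node with four $90^\circ$ angles.
- Each point where an edge meets a circle is a node, with $180^\circ$ inside the circle and two $90^\circ$ angles outside.
- For each angle with label $\ell$, put $|\ell|$ nodes on the corresponding arc of the circle. They have $90^\circ$ inside and $270^\circ$ outside if $\ell>0$, and the reverse if $\ell<0$.

By (V), quantity (1) equals 4 inside each circle. In a face of $G^+$ with label sum $s$, it equals $6-s$ if the face is large and $5-s$ if it is small. By (F), this is $4$ for inner faces and $-4$ for $f_0$.

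By (V) and (R), each circle has at most 12 nodes of the third kind. As $T$ and $D$ have $O(n)$ edges, $K$ has $O(n)$ nodes.

Draw $K$ by Fact C. The circles become disjoint orthogonal polygons, and the number of reflex corners of each is the cost of its vertex. Every edge of $G^+$ passes straight through its crossing, if it has one, so it becomes a single segment. It does not end at a corner. ∎

### 3.2 An explicit 3-labelling

**Lemma 3.** *A 3-labelling exists and can be computed in $O(n)$ time.*

*Proof.* Let $\Delta=r_0r_1r_2$ be the face of $T$ that contains $f_0$. Either $\Delta=f_0$, or a half-edge of $D$ cuts $\Delta$ into two small faces $f_0$ and $f_1$. In the second case, name the vertices so that $r_0$ is on both faces, $r_1$ is on $f_0$, and $r_2$ is on $f_1$.

Orient $T$ as in Fact B. Independently, orient $D$ with all outdegrees at most 3. Start with all labels equal to zero.

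To *shift at $v$ from $f$ to $f'$* means to subtract 1 from the angle of $v$ in the face $f$ and add 1 to the angle of $v$ in the face $f'$. This preserves the sum at $v$ and raises the cost of $v$ by at most 1.

**Step 1: edges.** For each edge of $T$, add 2 to each of the two angles of $G^+$ next to it at its tail.

The sum at a vertex is now four times its outdegree in $T$. So it is 12, except that it is $0,4,8$ at $r_0,r_1,r_2$. Each large face receives 2 from each of its sides, and so has sum 6. All costs are zero.

**Step 2: kites.** Consider a kite with crossing $x$. Name its vertices $a,b,c,d$ in cyclic order so that its diagonals are $a\to c$ in $T$ and $b\to d$ in $D$. Each of its four small faces has received 2 from a side of the kite. The two faces at $a$ have each received another 2 from $a\to c$. So the face sums are as follows.

```
a-----------b
| \   4   / |
|   \   /   |
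| 4   x   2 |
|   /   \   |
| /   2   \ |
d-----------c
```

We make all four sums equal to 3. First shift at $b$ from $xab$ to $xbc$. It remains to move one unit from $xda$ to $xcd$. The route depends on the direction of the side $cd$ in $T$.

- If $d\to c$, shift at $d$ from $xda$ to $xcd$.
- If $c\to d$, go the other way round. Shift at $a$ from $xda$ to $xab$, at $b$ from $xab$ to $xbc$, and at $c$ from $xbc$ to $xcd$.

The shift at $a$ costs nothing, because the angle it lowers received 2 from $a\to c$. In both cases, then, the kite adds at most 2 to the cost of the tail of its $D$-diagonal, at most 1 to the cost of the tail of its side $cd$, and nothing to any other cost.

Do this in every kite. A vertex is the tail of at most three edges of $D$, each lying in one kite. It is also the tail of at most three edges of $T$, each a side of at most two kites. So its cost is at most

$$3\cdot2+3\cdot2\cdot1=12.$$

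The cost of $r_0$ is at most 6, since $r_0$ is the tail of no edge of $T$.

**Step 3: the outer face.** Add 12 to the angle of $r_0$ in $f_0$, add 8 to the angle of $r_1$ in $f_0$, and add 4 to the angle of $r_2$ in $\Delta$. If $\Delta\ne f_0$, this last angle lies in $f_1$; in that case, also shift four times at $r_0$ from $f_1$ to $f_0$.

Now every vertex has sum 12. The sum in $f_0$ has grown by 24, and no other face sum has changed. The cost of $r_0$ is at most 10, and no other cost has grown. Hence (V), (F) and (R) hold with $k=3$. Each step takes linear time. ∎

### 3.3 Rounding

The last step is the usual integrality argument for flows.

**Lemma 4.** *A 3-labelling can be turned into a 1-labelling in $O(n)$ time.*

*Proof.* Build a network with one node for each face and two nodes $v^+,v^-$ for each vertex $v$. For an angle of $v$ in $f$ with label $\ell$, add an arc of value $|\ell|/3$. Direct it from $v^+$ to $f$ if $\ell\ge0$, and from $f$ to $v^-$ otherwise. Also add an arc from $v^-$ to $v^+$ of value $\mathrm{cost}(v)/3\le4$.

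The net outflow at every node is an integer. It is 4 at $v^+$ and 0 at $v^-$. At a face, it is minus the sum that (F) prescribes for $k=1$.

Consequently, no node meets exactly one arc of non-integer value. While such arcs exist, they therefore contain a cycle, if we ignore directions. Push $1/3$ around this cycle: add $1/3$ on forward arcs and subtract $1/3$ on backward arcs. This preserves net outflows and keeps each value between its original floor and ceiling. Each arc of the cycle becomes integral for one of the two directions of pushing. Choose a direction that makes at least half of them integral, and repeat.

When all values are integers, read them back as labels, with the original signs. The net outflows give (V) and (F) for $k=1$. The cost of $v$ is the value of the arc $v^-v^+$, which is still at most 4. This gives (R).

To find the cycles, grow a path of non-integer arcs until it returns to one of its own nodes. After pushing, cut the path back to that node and continue. The path can get stuck only when it is a single node, and we then restart at any non-integer arc. The work is proportional to the total length of the cycles. This is at most twice the number of arcs, which is $O(n)$. ∎

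Applying Lemmas 1, 3, 4 and 2 in this order proves part (a) of the Theorem.

## 4. The lower bound

Let $p\ge10$ be even. Let $S$ be the plane bipyramid consisting of a cycle of length $p-2$ and two vertices joined to all vertices of the cycle. It is a 3-connected triangulation with $3p-6$ edges and $p$ vertices, which we call *poles*. Colour its faces so that every edge has one black and one white side, and the outer face is white. There are $p-2$ black faces. Build $G_p$ from $S$ as follows.

1. Inside each black face $u_1u_2u_3$, draw a triangle $t_1t_2t_3$ and the edges $u_it_i$. Add both diagonals of each of the three resulting quadrilaterals.
2. For each edge $uz$ of $S$, draw a new path $uwvz$ close to it in its white face. Add both diagonals of the quadrilateral $uwvz$. Then erase the edge $uz$ and redraw it just on the other side of the path.
3. What remains of each white face is bounded by three redrawn edges. Put a vertex $y$ in it and join $y$ to the three poles of the face. For each side $uz$, also join $y$ across $uz$ to the vertex $v$ of that side.

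The graph $G_p$ is 1-plane. To see that it is 3-connected, start from $S$ and add the vertices of types $t,y,v,w$ in this order. Each has at least three neighbours already present, and adding such a vertex preserves 3-connectivity.

Consider the following bounded regions, which are the T- and B-configurations of [2, 5].

- For each black face, take the region bounded by the six half-edges that join its three poles to its three crossings.
- For each edge $uz$ of $S$, take the region between the redrawn edge $uz$ and the path $uxz$, where $x$ is the crossing created for $uz$ in step 2.

These $(p-2)+(3p-6)=4p-8$ regions have disjoint interiors. Wherever the boundary of one of them turns at a crossing, the other two half-edges point into the region.

Take any OPVR of $G_p$. Each region becomes an orthogonal polygon $Q$, bounded by pieces of edges and by pieces of the boundaries of its poles. It has a $90^\circ$ angle wherever one of its boundary edges meets a pole, and a $270^\circ$ angle wherever its boundary turns at a crossing. These angles contribute $6-3=3$ to quantity (1) for the first kind of region, and $4-1=3$ for the second.

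But (1) equals 4 for every orthogonal polygon. So $Q$ has a further $90^\circ$ angle, which can only be a reflex corner of a pole. The polygons $Q$ have disjoint interiors, so these corners are distinct.

The $p$ poles thus have at least $4p-8>3p$ reflex corners in total, and one of them has at least four. This proves part (b). ∎

## References

1. M. J. Alam, F. J. Brandenburg, S. G. Kobourov. Straight-line grid drawings of 3-connected 1-planar graphs. *Graph Drawing 2013*, LNCS 8242, 83–94.
2. T. Biedl, G. Liotta, F. Montecchiani. On visibility representations of non-planar graphs. *Symposium on Computational Geometry 2016*. arXiv:1511.08592.
3. E. Di Giacomo, W. Didimo, W. S. Evans, G. Liotta, H. Meijer, F. Montecchiani, S. K. Wismath. Ortho-polygon visibility representations of embedded graphs. *Algorithmica* 80 (2018), 2345–2383. arXiv:1604.08797.
4. G. Di Battista, P. Eades, R. Tamassia, I. G. Tollis. *Graph Drawing: Algorithms for the Visualization of Graphs*. Prentice Hall, 1999.
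5. G. Liotta, F. Montecchiani, A. Tappini. Ortho-polygon visibility representations of 3-connected 1-plane graphs. *Graph Drawing 2018*. arXiv:1807.01247.
6. G. Kant. *Algorithms for Drawing Planar Graphs*. PhD thesis, Utrecht University, 1993.
7. W. Schnyder. Embedding planar graphs on the grid. *Symposium on Discrete Algorithms 1990*, 138–148.
8. R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM Journal on Computing* 16 (1987), 421–444.
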